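\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classifying fourth-order NLS solitons]{Classifying the solitons of a fourth-order nonlinear Schr\"odinger equation by counting conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all real soliton profiles with oscillating tails of the fourth-order cubic nonlinear Schr\"odinger equation when the quadratic dispersion is negative, zero, or positive and small. This includes all real pure quartic solitons. Up to sign and translation, the solitons are in bijection with the finite words in a countable alphabet, and the infinite words give all other nontrivial bounded orbits of zero energy. Every soliton is nondegenerate. If it has $n$ humps and $m$ dips, the two selfadjoint operators in its linearisation have Morse indices $n+m$ and $m$. No separation of the humps is assumed, and no computer assistance is used. The proof reduces each fourth-order variational equation to a singular Sturm--Liouville equation, whose conjugate points can be counted exactly.
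\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Light pulses in a Kerr medium with negative quartic dispersion are described, after rescaling, by the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\psi_t=\psi_{xxxx}+\sigma_2\psi_{xx}-|\psi|^2\psi ,
\end{equation}
where $\sigma_2\in\{-1,0,1\}$ is the sign of the quadratic dispersion. A \emph{soliton} is a solution $e^{i\beta t}\phi(x)$ whose profile $\phi\not\equiv0$ is real and tends to zero at both ends of the line. The profile is thus a homoclinic solution of
\begin{equation}\label{SWE}
\phi''''+\sigma_2\phi''+\beta\phi-\phi^3=0 .
\end{equation}
For $\sigma_2=0$ one speaks of pure quartic solitons, which were first observed in \cite{BR16}.

When the origin of \eqref{SWE} is a saddle-focus there are many solitons. Bandara, Giraldo, Broderick and Krauskopf \cite{BGBK21,BGBK23,BGBK24} found numerically infinitely many families of symmetric, antisymmetric and nonsymmetric multi-hump solitons. These families are organised by periodic orbits of zero energy and by connections to and between such orbits; see also \cite{BLRS26}. Their humps are typically close together, so they are not small perturbations of sums of distant pulses.

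Rigorous results on such orbits are of two kinds. Following Devaney \cite{Dev76}, one can describe the dynamics near a transverse homoclinic orbit. Buffoni, Champneys and Toland \cite{BCT96} did so for the quadratic analogue of \eqref{SWE}, near the parameter value at which the saddle-focus is born, and followed the resulting orbits numerically. Parker and Aceves \cite{PA21}, building on \cite{San97}, constructed widely separated multi-pulses of \eqref{NLS} and proved their instability under spectral hypotheses on the primary pulse. Alternatively, topological and variational methods produce infinitely many connecting orbits of related fourth-order equations without assuming transversality \cite{Buf95,BS96,KKV98}. The first approach is confined to a neighbourhood of a known orbit. The second gives neither uniqueness nor nondegeneracy. Neither says what all the solitons are.

The same difficulty arises in the stability theory. Curran and Marangell \cite{CM24} used the Maslov index to express the Morse indices $P$ and $Q$ of the two selfadjoint operators in the linearisation of \eqref{NLS} as numbers of conjugate points, and to bound the number of real unstable eigenvalues from below in terms of $P-Q$. Their results apply to any soliton for which both operators have simple kernels. They take this as a hypothesis, and they ask for an analytical count of the conjugate points of a given soliton \cite[\S7]{CM24}. For the quadratic equation, the dependence of the Maslov index on the label of a multi-pulse was studied by Chardard, Dias and Bridges \cite{CDB09}.

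In this paper we list all solitons, prove the simplicity hypothesis for each of them, and compute $P$ and $Q$. We do so in the whole saddle-focus regime for $\sigma_2=-1$ and $\sigma_2=0$, and for $\sigma_2=1$ when $\beta$ is large.

The method is to cut a solution at its humps. Each of the two variational equations has a known solution, coming from translation or phase invariance. A Lagrangian plane containing that solution is described by a single Wronskian, which solves a second-order equation with singular coefficients. On the zero energy level this equation has explicit sub- and supersolutions, and they determine the number of conjugate points between two humps. The count yields an invariant cone field in the sense of Wojtkowski \cite{Woj85}. It follows that the equations which match third derivatives at the humps form a strictly monotone system for the heights of the humps, and this system has exactly one solution.

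Several tools are borrowed. The study of monotone pieces of a solution by means of the energy identity is developed in the book of Peletier and Troy \cite{PT01}. The use of extremal values as coordinates comes from the twist systems of van den Berg and Vandervorst \cite{BV02}. The monotone quadratic form \eqref{B} goes back to Leighton and Nehari \cite{LN58}.

\subsection{Statement of main results}

For $\beta>0$, the substitution $\phi(x)=\beta^{1/2}u(\beta^{1/4}x)$ turns \eqref{SWE} into
\begin{equation}\label{ODE}
u''''-bu''+F'(u)=0,\qquad F(u)=\tfrac12u^2-\tfrac14u^4,\qquad b=-\sigma_2/\sqrt\beta .
\end{equation}
The origin is a saddle-focus when $|b|<2$. (For $b\ge2$ every soliton consists of a single hump; see \cite{AT92} and \cite[Appendix B]{Nil15}.) A solution has \emph{zero energy} if
\begin{equation}\label{energy}
2u'u'''=u''^2+bu'^2-2F(u).
\end{equation}
All solitons have zero energy.

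\begin{define}\label{def:word}
A critical point of $u$ is a \emph{peak} if $uu''<0$, a \emph{dip} if $uu''>0$, and a \emph{flat zero} if $u=u''=0$. Its \emph{height} is $|u|$. A \emph{hump} is a peak of height greater than one. The \emph{letter} of an interval bounded by two peaks is the pair $(k,\mu)$, where
\[
k-1=\#\{\text{interior peaks and flat zeros}\},\qquad \mu=\#\{\text{interior dips and flat zeros}\}.
\]
The \emph{word} of $u$ is the sequence of letters of the intervals between consecutive humps.
\end{define}

A flat zero should be thought of as a peak and a dip which have merged. A word may be empty, finite, infinite in one direction, or infinite in both, and we identify words that differ by a shift of the index. Put
\[
\cA=\{1,2,3,\dots\}\times\{0,1\}.
\]

\begin{theorem}\label{thm:class}
There is $b_0>0$ such that the following holds for $-b_0<b<2$. Every bounded zero energy solution $u\not\equiv0$ of \eqref{ODE} on $\R$ has a hump, and all letters of its word lie in $\cA$. Conversely, every word in the alphabet $\cA$ belongs to exactly one such solution, up to translation and sign. The solution is a soliton if and only if its word is finite or empty.
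\end{theorem}

For example, the empty word gives the one-hump soliton. The word $(1,0)$ gives two adjacent humps of opposite signs, and $(1,1)$ gives two humps of the same sign with a single dip between them.

In the rescaled variables, the linearisation of \eqref{NLS} about a soliton is a positive multiple of
\begin{equation}\label{N}
N=\begin{pmatrix}0&\cL_-\\-\cL_+&0\end{pmatrix},\qquad
\cL_\pm=\partial_x^4-b\partial_x^2+q_\pm,\qquad q_+=1-3u^2,\quad q_-=1-u^2 .
\end{equation}
The operators $\cL_\pm$ are selfadjoint in $L^2(\R)$ with domain $H^4(\R)$. Let $P$ and $Q$ be the numbers of negative eigenvalues of $\cL_+$ and $\cL_-$. (The operators $L_\pm$ of \cite{CM24} have the opposite sign, and $P$, $Q$ are the same numbers as there.)

\begin{theorem}\label{thm:index}
Let $-b_0<b<2$, and let $u$ be the soliton with $n$ humps and word $(k_1,\mu_1),\dots,(k_{n-1},\mu_{n-1})$. Then
\[
\ker\cL_+=\spn\{u'\},\qquad \ker\cL_-=\spn\{u\},\qquad P=n+m,\qquad Q=m,
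\]
where $m=\mu_1+\dots+\mu_{n-1}$.
\end{theorem}

\begin{rem}
The simplicity hypothesis of \cite{CM24} therefore holds for every soliton in this range. By the Morse--Maslov theorem of that paper, its conjugate point counts are $p_c=n+m$ and $q_c=m$.
\end{rem}

In this parameter range, the structure found numerically in \cite{BGBK21,BGBK23} follows.

\begin{cor}\label{cor:orbits}
Let $-b_0<b<2$.
\begin{enumerate}
\item[(a)] A soliton is even or odd about some point if and only if its word is a palindrome. The soliton with a given word depends smoothly on $b$ and never bifurcates to other real solitons.
\item[(b)] The nontrivial periodic orbits of zero energy are the solutions with bi-infinite periodic words, and all of them are hyperbolic in the energy level. Any two among these orbits and the origin are joined by infinitely many connecting orbits.
\end{enumerate}
\end{cor}

Since $P-Q=n$, an argument of Jones--Grillakis type \cite{Jon88,Gri88,CM24} also gives the following.

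\begin{cor}\label{cor:unstable}
For $-b_0<b<2$ and a soliton with $n$ humps, $N$ has at least $n-1$ positive real eigenvalues, counted with geometric multiplicity.
\end{cor}

Section \ref{sec:setup} contains the a priori estimates. In Section \ref{sec:symp} we reduce the variational equations to second order, and in Section \ref{sec:count} we count their conjugate points between two humps. The theorems are proved in Section \ref{sec:proofs} and the corollaries in Section \ref{sec:app}. We end with some open questions in Section \ref{sec:end}.

\section{Set-up}\label{sec:setup}

Until Section \ref{sec:positive} we assume $0\le b<2$, and $u$ denotes a nonconstant zero energy solution of \eqref{ODE}. It is real analytic. We use the symmetries $x\mapsto-x$ and $u\mapsto-u$ freely. Set
\[
c_*=\frac1{\sqrt3},\qquad h_*=\frac2{\sqrt3},\qquad \kappa=F'(c_*)=-F'(h_*)=\frac2{3\sqrt3}>\frac13 .
\]
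Then $q_+\ge0$ exactly where $|u|\le c_*$. We record that
\[
2F(c_*)=\frac5{18},\qquad 2F(h_*)=\frac49,\qquad \int_0^1F=\frac7{60},\qquad \int_0^{\sqrt2}F=\frac{2\sqrt2}{15}<0.189 .
\]

By \eqref{energy}, at a critical point we have $u''^2=2F(u)$, and hence $|u|\le\sqrt2$. At a zero of $u$ we have $u'u'''\ge0$. Moreover,
\begin{equation}\label{lap}
(u'^2u'')'=u'\left(\tfrac52u''^2+\tfrac b2u'^2-F(u)\right).
\end{equation}
A \emph{lap} is the closed interval between two consecutive critical points. Integrating \eqref{lap} over a lap gives $\frac52\int u''^2|u'|\,dx\le4\sqrt2/15$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{speed}
\max u'^2\le\int|u''u'|\,dx\le(32/75)^{1/2}<1\quad\text{on every lap.}
\end{equation}

If $u$ is bounded on a half line, then so are its derivatives, and $u'$ changes sign infinitely often there. Indeed, otherwise $u$ would converge monotonically to an equilibrium of zero energy. The only one is the origin, and solutions tending to this saddle-focus oscillate.

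The numerical input to our proofs is contained in the next lemma.

\begin{lemma}\label{lem:escape}
Suppose $u(0)=d$, $u'(0)=s\ge0$, $u''(0)=A>0$ and $u'''(0)\ge0$. In each of the following cases $u$ has no critical point in $x>0$:
\begin{enumerate}
\item[(i)] $c_*\le|d|\le1$ and $A^2\ge5/18$;
\item[(ii)] $-h_*\le d\le-1$ and $A^2\ge4/9$;
\item[(iii)] $d=0$ and $s^2A\ge2/15$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $x_1>0$ is the first critical point. By \eqref{lap},
\begin{equation}\label{esc1}
s^2A+\frac52\int_0^{x_1}u''^2u'\,dx\le\int_d^{\sqrt2}F .
\end{equation}
The right side is less than $0.378$, and less than $0.189$ if $d\ge0$. In case (i) with $d<0$ we have $u''\ge A$ until $u=0$, because $F'\le0$ on $[-1,0]$. The left side is then at least $\frac52A^2c_*>0.4$, a contradiction.

For the other cases, note that $F'\le\kappa$ on $[-h_*,\infty)$, so $u''''\ge-\kappa$ as long as $u''\ge0$. Let $T=(2A/\kappa)^{1/2}$. On $[0,T]$ we obtain
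\[
u''\ge A\Big(1-\frac{x^2}{T^2}\Big),\qquad u'\ge s+Ax\Big(1-\frac{x^2}{3T^2}\Big).
\]
Hence $T<x_1$, $\int_0^Tu''^2u'\,dx\ge11A^4/(36\kappa)$, and $u'(T)^4\ge s^4+\frac{16}3A^6$. By the Cauchy--Schwarz inequality, $\int_T^{x_1}u''^2u'\,dx\ge\frac14u'(T)^4/(\sqrt2-d)$. The left side of \eqref{esc1} is therefore at least
\[
s^2A+1.98A^4+\frac{\frac58s^4+\frac{10}3A^6}{\sqrt2-d}.
\]
In case (i) with $d>0$ this exceeds $0.15+0.08$. In case (ii) it exceeds $0.39$. In case (iii) it exceeds $\frac2{15}+0.09$, since $1.98A^4+0.44s^4\ge3(1.98\cdot0.22^2)^{1/3}(s^2A)^{4/3}$ by the inequality of arithmetic and geometric means. Each of these contradicts \eqref{esc1}.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
A critical point which has critical points on both sides either has height less than $c_*$, or is a hump with height in $(h_*,\sqrt2)$.
\end{lemma}

\begin{proof}
Let $u=d\ge c_*$ at the point. If $u''\ge0$ there, reflect so that $u'''\ge0$. If $d\ge1$, then \eqref{ODE} shows that $u'>0$ from then on. If $d<1$, then Lemma \ref{lem:escape}(i) applies. Both contradict the assumption. So $u''<0$, and $d<\sqrt2$. Now reflect so that $u'''\le0$. Cases (i) and (ii), applied to $-u$, exclude $d\le h_*$.
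\end{proof}

\begin{define}
A \emph{gap} is a zero energy solution on an interval $[x_-,x_+]$ whose endpoints are peaks and whose interior critical points have heights less than $c_*$. A \emph{tail} is defined in the same way on $[x_-,\infty)$, and is required to be bounded. The heights of the endpoints are denoted by $h_\pm\in(0,\sqrt2)$. The set $\{|u|\le c_*\}$ is an interval, called the \emph{core}, and its endpoints are denoted by $y_\pm$.
\end{define}

We allow small heights because we shall deform gaps to solutions of the linearised equation. Throughout, we write
\[
p_v=v'''-bv',\qquad V=u'^2-uu'' .
\]
Where $|u|\le c_*$ we have
\begin{equation}\label{decay}
(u'u''-up_u)'\ge u''^2+\tfrac23u^2 .
\end{equation}
So every tail tends to zero, and there is no solution $u\not\equiv0$ on $\R$ with $|u|\le c_*$. By Lemma \ref{lem:dichotomy}, every bounded zero energy solution $u\not\equiv 0$ on $\R$ has humps, and they cut it into gaps and at most two (possibly reflected) tails.

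\begin{lemma}\label{lem:shape}
Consider a gap or tail with $u(x_-)=h>c_*$.
\begin{enumerate}
\item[(a)] $p_u(y_-)\ge0$.
\item[(b)] $u''<0$ at all points of $[x_-,y_-]$ where $u\ge1$.
\item[(c)] If $h>1$, there is $\zeta\ge x_-$ such that $u>0\ge u''$ on $[x_-,\zeta]$ and $V'(\zeta)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $(x_-,y_-]$ lies in the interior of the first lap, where $u'<0$.

(a) If $p_u(y_-)<0$, then $u'''<0$ and $u''^2=2F(c_*)+2u'p_u+bu'^2>5/18$ at $y_-$. This contradicts Lemma \ref{lem:escape}(i), applied to $-u(y_-+x)$ if $u''(y_-)<0$, and to $u(y_--x)$ if $u''(y_-)>0$.

(b) Suppose, after a translation, that $u''(0)=0$ and $u(0)=d\ge1$. For $0\le t\le\min(|x_-|,y_-)$ put $e(t)=u(t)+u(-t)-2d$. This function vanishes at $0$ together with three derivatives. As $u^3-u$ is convex for $u>0$ and nonnegative at $d$,
\[
e''''\ge be''+(3d^2-1)e .
\]
Thus $e\ge0$ and $e'\ge0$. The first inequality gives $u(t)>2-\sqrt2>c_*$, so $y_->|x_-|$. The second then gives $u'(|x_-|)\ge u'(x_-)=0$, which is false.

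(c) Let $\xi$ be the first zero of $u''$. If $u(\xi)>0$, take $\zeta=\xi$, where $V'=-uu'''\le0$. Otherwise $u$ is concave up to its first zero $z$. Suppose $V'=u'u''-uu'''>0$ on $[x_-,z)$. Let $X=u'^2$ and $Y=-u''$ at the point where $u=1$. By \eqref{energy}, the inequality $V'>0$ at that point reads
\[
XY+\tfrac12Y^2+\tfrac b2X>\tfrac14 .
\]
From there to $z$ we have $u'^2\ge X$, and also $-u''\ge Yu$, because $(u''/u)'=-V'/u^2$. Integration of \eqref{lap} gives
\[
-u'(z)^2u''(z)\ge XY+\tfrac56Y^2+\tfrac b2X-\tfrac7{60}>\tfrac2{15}.
\]
This contradicts Lemma \ref{lem:escape}(iii) for $-u(z+x)$.
\end{proof}

\begin{lemma}\label{lem:third}
There is a constant $C$ such that $|u'''(x_-)|\le C\max|u|$ on every gap or tail.
\end{lemma}

\begin{proof}
Otherwise, take $x_-=0$ and a sequence $U_n=u_n/\max|u_n|$ with $\lambda_n^3=|U_n'''(0)|\to\infty$. We have $|U_n''(0)|\le1$. Along a subsequence, the continuations of $U_n(y/\lambda_n)$ converge in $C^3[0,3]$ to $d\pm y^3/6$, with $|d|\le1$. This limit leaves $[-1,1]$, so for large $n$ we have a gap which ends before $y=3$. It is a single lap, as $U_n'''\neq0$, and its right endpoint tends to $y=0$. Hence $|d|=1$, and $u_n$ has one sign on the gap. But two adjacent peaks have opposite signs.
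\end{proof}

\section{A symplectic approach to the variational equations}\label{sec:symp}

\subsection{Lagrangian planes and conjugate points}

Let $(\cL,q,w)$ stand for either $(\cL_+,q_+,u')$ or $(\cL_-,q_-,u)$, so that $\cL w=0$. On the four-dimensional space of solutions of $\cL v=0$, the symplectic form
\[
\omega(v,\tilde v)=vp_{\tilde v}-p_v\tilde v-v'\tilde v''+v''\tilde v'
\]
is independent of $x$.

\begin{define}
A \emph{plane} is a Lagrangian subspace $\Pi$ of this space which contains $w$. A point $x$ is a \emph{conjugate point} of $\Pi$ if $\{v\in\Pi:v(x)=v'(x)=0\}\neq\{0\}$. The dimension of this subspace is its multiplicity.
\end{define}

Conjugate points are always counted with multiplicity. In a gap or tail, a double conjugate point can occur only at a flat zero, since it requires $w=w'=0$. If $u$ decays at $+\infty$, the solutions of $\cL v=0$ which decay there form a plane $\E^s$. Likewise, decay at $-\infty$ defines $\E^u$.

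Our reference plane is that of the clamped boundary conditions, whereas \cite{CM24} uses the stable subspace at infinity. The Morse index theorem (cf.\ \cite{Edw64}) then takes the following form for a soliton:
\begin{equation}\label{Morse}
\#\{\text{negative eigenvalues of }\cL\}=\#\{\text{conjugate points of }\E^u\text{ in }\R\}.
\end{equation}
To recall why, consider $\cL$ on $(-\infty,x)$ with $v(x)=v'(x)=0$. Its eigenvalues below the essential spectrum are continuous and strictly decreasing in $x$, and they pass through zero exactly at the conjugate points. None is negative for $x\ll0$. For $x\gg0$ the number of negative ones is the Morse index on $\R$, by the density of compactly supported functions in $H^2(\R)$.

For a solution $v$ of $\cL v=0$ put
\begin{equation}\label{B}
\cB_x(v)=(v'v''-vp_v)(x),\qquad\text{so that}\qquad \frac{d}{dx}\cB_x(v)=v''^2+bv'^2+qv^2 .
\end{equation}
On a plane $\Pi$, the associated symmetric bilinear form is $v'\tilde v''-vp_{\tilde v}$. Its kernel contains every $v\in\Pi$ with $v(x)=v'(x)=0$. Thus \emph{$\cB_x|_\Pi$ is degenerate at a conjugate point}, and it vanishes at a double one. We say that $\Pi$ has a \emph{positive} (or \emph{negative}) \emph{direction} at $x$ if $\cB_x$ takes a positive (or negative) value on $\Pi$.

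\begin{lemma}\label{lem:form}
The following statements hold within any interval on which $q\ge0$.
\begin{enumerate}
\item[(a)] If $\Pi$ has a positive direction or a conjugate point at $x_0$, it has a positive direction at each $x>x_0$.
\item[(b)] Suppose $\Pi$ has a positive direction at a conjugate point $x_0$. Then $x_0$ is simple, and $\cB_{x_0}(v)>0$ for $v\in\Pi$ unless $v(x_0)=v'(x_0)=0$. For $x>x_0$ the form $\cB_x|_\Pi$ is positive definite.
\item[(c)] If the interval is a half line on which $u$ decays to the right, then $\cB_x|_{\E^s}$ is negative definite.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{B} and analyticity, $\cB_x(v)$ is strictly increasing for $v\not\equiv0$. This gives (a) and (c). It also gives (b), because $\cB_{x_0}|_\Pi$ is then nonnegative of rank one.
\end{proof}

\subsection{Reduction to a second-order equation}

Let $\Pi=\spn\{w,v\}$. Its conjugate points are the zeros of the Wronskian
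\[
W=wv'-w'v ,
\]
which $\Pi$ determines up to a constant factor. From $\omega(w,v)=0$ we get $W''=bW+2(w'v''-w''v')$. Also $w(w'v''-w''v')=w'W'-w''W$. Therefore
\begin{equation}\label{M}
\cM W:=-w^2\Big(\frac{W'}{w^2}\Big)'+\Big(b-\frac{2w''}w\Big)W=0 .
\end{equation}
We write $\cM_\pm$ when the two cases need to be distinguished.

At a point where $wW\ne0$, there is $\hat v\in\Pi$ with $\hat v=0$ and $\hat v'=1$, and
\begin{equation}\label{rho}
\cB_x(\hat v)=W'/W .
\end{equation}
For two planes one has
\begin{equation}\label{separation}
W'\widetilde W-W\widetilde W'=w^2\,\omega(v,\tilde v).
\end{equation}
If the planes are distinct, $W/\widetilde W$ is thus strictly monotone on every interval where $\widetilde W\ne0$. More generally, for any analytic function $Y$,
\begin{equation}\label{J}
J_Y:=\frac{W'Y-WY'}{w^2}\qquad\text{satisfies}\qquad J_Y'=\frac{W\,\cM Y}{w^2}.
\end{equation}
If $\cM Y/w^2$ is bounded near a zero of $w$, then the meromorphic function $J_Y$ has no pole there, and \eqref{J} may be integrated across that zero.

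Our comparison functions come from the energy identity. Using \eqref{ODE} and \eqref{energy}, one finds
\[
\cM_+(u'^2)=4F-bu'^2,\qquad \cM_+(u'')=F',\qquad \cM_+(uu'')=2F+uF'-bu'^2 ,
\]
where $F$ and $F'$ are evaluated at $u$. For constants $\alpha$ and $c$ it follows that
\begin{equation}\label{family}
\cM_+\big(\alpha u'^2-(u-c)u''\big)=(4\alpha-2)F-(u-c)F'+(1-\alpha)bu'^2 .
\end{equation}
This and a similar calculation for $\cM_-$ give
\begin{equation}\label{MV}
\cM_+V=\cM_-V=2F-uF'=\tfrac12u^4 .
\end{equation}

\begin{lemma}\label{lem:V}
On a lap joining two peaks, $V>0$.
\end{lemma}

\begin{proof}
This is clear where $uu''\le0$. Consider the closure of a component of $\{uu''>0\}$, say with $u>0$. On it $u'\ne0$, and $V>0$ at its endpoints. The function $Y=u'^2+(\sqrt2-u)u''$ is positive there. By \eqref{family}, $\cM_+Y=2F+(\sqrt2-u)F'$. This is nonnegative, as $F$ is increasing on $[0,1]$ and concave on $[1,\sqrt2]$. If $V/Y$ had a minimum $-\lambda\le0$, then $V+\lambda Y\ge0$ would have an interior zero, at which $\cM_+(V+\lambda Y)\le0$. This contradicts \eqref{MV}.
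\end{proof}

\begin{lemma}\label{lem:dip}
In a gap or tail, every plane of $\cL_+$ or $\cL_-$ has a conjugate point at each flat zero. It also has one in each component of $\{uu''>0\}$ which contains a dip.
\end{lemma}

\begin{proof}
At a flat zero $w=w'=0$. Consider a dip with $u=d\in(0,c_*)$. It is the only critical point in the closure of its component, on which $d\le u<\sqrt2$. At the endpoints $u''=0$.

We construct $Y$ which is positive at the dip and negative at these endpoints, with $\cM Y/w^2$ bounded, nonpositive and not identically zero. For $\cL_-$ take $Y=-V$. For $\cL_+$, observe that
\[
\frac{F(u)}{F'(u)}=\frac u4+\frac u{4(1-u^2)}
\]
is strictly convex on $(0,1)$, with slope at least $\frac12$. Write its tangent line at $d$ as $(u-c)/(4\alpha-2)$. Then $\frac12<\alpha\le1$ and $c<d$. The right side of \eqref{family} is nonnegative for $d\le u<1$ by convexity, and for $1\le u<\sqrt2$ term by term. It is positive for $u>d$, and it is $O(u'^2)$ at the dip. So we may take $Y=(u-c)u''-\alpha u'^2$.

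Let $(z_1,z_2)$ be the component of $\{Y>0\}$ containing the dip. If $W>0$ on it, then $J_Y(z_1)\le0\le J_Y(z_2)$. But $J_Y$ is strictly decreasing there by \eqref{J}.
\end{proof}

\section{Counting conjugate points between two humps}\label{sec:count}

\subsection{Upper bounds for $\cL_+$}

In this subsection and the next, $w=u'$. The relation $\omega(u',v)=0$ is the linearisation of \eqref{energy}, and it implies
\begin{equation}\label{constraint}
u''W'-u'''W=u'^2p_v+u'F'(u)v .
\end{equation}
At a peak we \emph{normalise} $v$ by adding a multiple of $u'$ so that $v'=0$. The values of $v$ and $p_v$ at a peak always refer to the representative normalised at that peak. They are the variations of $u$ and $u'''$ on the section $\{u'=0\}$ of the energy level. Planes correspond to lines in the $(v,p_v)$-plane, and $\omega(v,\tilde v)=vp_{\tilde v}-p_v\tilde v$.

Let $D$ be the unique plane for which $x_-$ is conjugate, and choose its Wronskian $W_D$ to be positive just after $x_-$. If $u(x_-)>0$, it is generated by the solution with $(v,v',v'',p_v)(x_-)=(0,0,0,-1)$. Then
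\begin{equation}\label{start}
W_D\sim\tfrac13|u''(x_-)|(x-x_-)^3,\qquad\text{and hence}\qquad \lim_{x\downarrow x_-}J_V>0 .
\end{equation}

\begin{lemma}\label{lem:flank}
In a gap or tail, each plane has at most one conjugate point in $[x_-,y_-]$. A plane with a conjugate point $x_0$ has a positive direction at every point $x>x_0$ of the core.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:form}(a) we may assume $u(x_-)>c_*$. We claim that $W_D>0$ on $(x_-,y_-]$ and $W_D'(y_-)>0$.

Since $p_u'=-F'(u)$, the function $p_u$ increases while $u>1$ and then decreases. By Lemma \ref{lem:shape}(a) there is $x_1\in[x_-,y_-)$ with $p_u<0$ on $[x_-,x_1)$ and $p_u\ge0$ on $[x_1,y_-]$. On $[x_-,x_1)$ we have $u'''<0$, so $u''<0$ and $V>0$ on $[x_-,x_1]$. By \eqref{J}, \eqref{MV} and \eqref{start}, $W_D/V$ increases there.

On $[x_-,y_-]$ we have $q_+\le0$, so $(v,v',v''-bv,p_v)$ solves a linear system with nonnegative coefficients. All four components are therefore negative on $(x_-,y_-]$. Thus
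\[
W_D'=u'(v''-bv)-p_uv>0\quad\text{on }(x_1,y_-],
\]
and the claim follows.

For any other plane, $x_-$ is not conjugate and $W/W_D$ is strictly monotone on $(x_-,y_-]$. So $W$ has at most one zero, and if it vanishes before $y_-$, then $WW'>0$ at $y_-$. The second statement follows from \eqref{rho} and Lemma \ref{lem:form}(a).
\end{proof}

\begin{prop}\label{prop:upper}
Every gap has $\mu\le1$, and each plane has at most $1+\mu$ conjugate points in it. In a tail, $\E^s$ has no conjugate point, and every other plane has at most one.
\end{prop}

\begin{proof}
In a tail, $\E^s$ has no conjugate point by Lemmas \ref{lem:form}(c) and \ref{lem:flank}. In particular there are no flat zeros, and \eqref{separation} gives the statement about other planes.

In a gap, suppose a plane had three distinct conjugate points. By Lemma \ref{lem:flank} and its reflection, the middle one would lie in the core, and $\cB_x|_\Pi$ would be indefinite there. This is impossible for a degenerate form in two dimensions. For the same reason, a double conjugate point excludes all others. So each plane has at most two conjugate points. As $D$ has at least $1+\mu$ by Lemma \ref{lem:dip}, we get $\mu\le1$.

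It remains to treat $\mu=0$. The critical points are then peaks $x_-=x_0<x_1<\dots<x_k=x_+$. Each lap $[x_{j-1},x_j]$ contains one zero $z_j$ of $u$, and $V>0$ on the whole gap by Lemma \ref{lem:V}. Write $W=W_D$.

\smallskip
\emph{Claim. If $u'u''\le0$ at $z_j$, then $W>0$ on $(x_-,x_j]$. If also $j<k$, then $vp_v<0$ at $x_j$ for $v\in D\setminus\spn\{u'\}$.}
\smallskip

\emph{Step 1: up to $z_j$.} The quantity $\cB_x(u')=u''u'''+u'F'(u)$ increases in the core. It is nonpositive at $z_j$, since $u'u'''\ge0$ there. The plane $D$ has a positive direction at each $x>x_-$ in the core. By Lemmas \ref{lem:form}(b) and \ref{lem:flank}, it has no conjugate point in $(x_-,z_j]$. Where $u'\ne0$, the matrix of $\cB_x|_D$ in the basis $u',\hat v$ is
\begin{equation}\label{Gram}
\begin{pmatrix}u''u'''+u'F'&u'''\\u'''&\rho\end{pmatrix},\qquad \rho=W'/W .
\end{equation}

\emph{Step 2: from $z_j$ to $x_j$.} We show that $J_V>0$ somewhere in $(x_{j-1},z_j]$. For $j=1$ this is \eqref{start}. For $j\ge2$, assume $u(x_{j-1})>0$ and let $\xi$ be the next zero of $u''$. Then $\xi\le z_j$, and at $\xi$ we have $0\le u<c_*$, $u'<0$ and $u'''\ge0$. By \eqref{energy},
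\[
|u'|u'''=F-\tfrac b2u'^2\le uF'\quad\text{at }\xi .
\]
Suppose $J_V(\xi)\le0$, that is, $\rho\le-uu'''/u'^2$. Then \eqref{Gram} has nonpositive diagonal entries, and its determinant is at least $u'''(uF'/|u'|-u''')\ge0$. So $D$ has no positive direction at $\xi$, a contradiction.

By \eqref{J} and \eqref{MV}, $J_V$ now stays positive in the interior of the lap. Thus $\theta=W/V$ is positive and increasing on $[z_j,x_j]$. This proves the first part of the claim.

\emph{Step 3: the sign at $x_j$.} Let $j<k$. Change the signs of $u$ and $v$ so that $u>0$ on $(z_j,x_j]$, and normalise $v$ at $x_j$. With $\tau=(uv'-u'v)/V$ we have
\[
v=\theta u-\tau u',\qquad v'=\theta u'-\tau u'',\qquad\text{and hence}\qquad \tau'u'=\theta'u .
\]
So $\tau$ increases to $\tau(x_j)=0$, and $v>0$ on $(z_j,x_j]$.

At $z_j$ we have $u''\le0\le u'''$, and \eqref{constraint} gives $u'^2p_v=W(\rho u''-u''')$. If $u''(z_j)=0$, this is nonpositive. If $u''(z_j)<0$, then $u'''(z_j)>0$ by \eqref{energy}, and \eqref{Gram} has a negative first entry. It is therefore indefinite, so its determinant $u'''(\rho u''-u''')$ is negative. In both cases $p_v(z_j)\le0$. Since $p_v'=-q_+v<0$ on $(z_j,x_j]$, we get $p_v(x_j)<0$. The claim is proved.

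\smallskip
By \eqref{separation} it suffices to show that $W>0$ on $(x_-,x_+]$, or the reflected statement. The claim does this if $u'u''\le0$ at $z_k$, and its reflection does it if $u'u''\ge0$ at $z_1$. Otherwise there is $j$ with $u'u''\le0$ at $z_j$ and $u'u''\ge0$ at $z_{j+1}$. Let $\widetilde D=\spn\{u',\tilde v\}$ be the plane for which $x_+$ is conjugate. The claim and its reflection give
\[
W>0\text{ on }(x_-,x_j],\qquad \widetilde W>0\text{ on }[x_j,x_+),\qquad vp_v<0<\tilde vp_{\tilde v}\text{ at }x_j .
\]
Here $v\tilde v>0$ at $x_j$, so $\omega(v,\tilde v)>0$. By \eqref{separation}, $W>0$ on $[x_j,x_+)$. Finally $W(x_+)\ne0$, because $D\ne\widetilde D$.
\end{proof}

\subsection{An invariant cone for $\cL_+$}

Each hump forces a conjugate point of its own.

\begin{lemma}\label{lem:hump}
Consider a gap or tail with $h_-\ge h_*$, and let $\xi$ be the first zero of $u''$. A plane with $v(p_v+\frac13v)\ge0$ at $x_-$ has a conjugate point in $[x_-,\xi)$.
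\end{lemma}

\begin{proof}
Suppose not. We may take $u(x_-)=h>0$, $v(x_-)=1$ and $p_v(x_-)\ge-\frac13$, and then $W>0$ on $[x_-,\xi)$. Put $R=-W/u''$ and $G=p_v+F'(u)v/u'$. By \eqref{constraint} and $p_v'=-F''(u)v$,
\[
R'=-\Big(\frac{u'}{u''}\Big)^2G,\qquad G'=-\frac{F'(u)u''}{u'^2}R .
\]
Hence $\chi=G/R-F'(h)/u'$ satisfies
\[
\chi'=\big(F'(u)-F'(h)\big)\frac{|u''|}{u'^2}+\Big(\frac{u'}{u''}\Big)^2\Big(\chi+\frac{F'(h)}{u'}\Big)^2\quad\text{on }(x_-,\xi).
\]
The functions $v$, $R$ and $F'(u)$ have zero derivative at $x_-$, so $\chi\to p_v(x_-)>-\kappa$ as $x\downarrow x_-$. Because $h\ge h_*$, we have $F'(u)\ge F'(h)$ for all $u\le h$, and $F'(h)/u'\ge\kappa$ by \eqref{speed}. So $\chi+\kappa$ is positive, and $(\chi+\kappa)'\ge(u'/u'')^2(\chi+\kappa)^2$. Integration gives
\[
\int_{x_-}^\xi(u'/u'')^2dx\le(\kappa-\tfrac13)^{-1}.
\]
But this integral diverges, since $u''(\xi)=0\ne u'(\xi)$.
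\end{proof}

\begin{prop}\label{prop:plus}
Consider a gap or tail whose end heights are at least $h_*$, and a plane of $\cL_+$ with $v(p_v+\frac13v)\ge0$ at $x_-$.
\begin{enumerate}
\item[(a)] In a gap, the plane has exactly $1+\mu$ conjugate points, and $v(p_v-\frac13v)>0$ at $x_+$.
\item[(b)] In a tail, the plane has exactly one conjugate point, and it is not $\E^s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_-$ and $\xi_+$ be the first and last zeros of $u''$ in the gap. Lemma \ref{lem:hump} gives a conjugate point in $[x_-,\xi_-)$, and Lemma \ref{lem:dip} gives $\mu$ more in $[\xi_-,\xi_+]$. If $v(p_v-\frac13v)\le0$ at $x_+$, the reflection of Lemma \ref{lem:hump} gives another in $(\xi_+,x_+]$. So (a) follows from Proposition \ref{prop:upper}. Part (b) follows from the same proposition and Lemma \ref{lem:hump}.
\end{proof}

The linear map taking $(v,p_v+\frac13v)$ at $x_-$ to $(v,p_v-\frac13v)$ at $x_+$ has determinant one, because $\omega$ is conserved. By part (a), its entries $t_{ij}$ are nonzero and of one sign. The quadratic form
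\[
(t_{11}X+t_{12}Y)(t_{21}X+t_{22}Y)-XY=t_{11}t_{21}X^2+2t_{12}t_{21}XY+t_{12}t_{22}Y^2
\]
has determinant $t_{12}t_{21}>0$, and so is positive definite. Thus \emph{every} solution $v$ with $\omega(u',v)=0$ satisfies
\begin{equation}\label{cone}
vp_v\big|_{x_+}-vp_v\big|_{x_-}\ge\tfrac13\big(v(x_-)^2+v(x_+)^2\big).
\end{equation}

\subsection{An invariant cone for $\cL_-$}

Now let $w=u$.

\begin{prop}\label{prop:minus}
Consider a gap or tail whose end heights are at least $h_*$, and a plane of $\cL_-$ with $WW'\ge0$ at $x_-$.
\begin{enumerate}
\item[(a)] In a gap, the plane has exactly $\mu$ conjugate points in $(x_-,x_+]$, and $WW'>0$ at $x_+$.
\item[(b)] In a tail, the plane has no conjugate point in $(x_-,\infty)$, and it is not $\E^s$. The plane $\E^s$ has no conjugate point in $[x_-,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{M},
\begin{equation}\label{concave}
WW'/u^2\ \text{ is strictly increasing on intervals where }u\ne0\text{ and }uu''\le0 .
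\end{equation}
The set $K=\{|u|\le1\}$ is an interval on which $q_-\ge0$. By Lemma \ref{lem:shape}(b), \eqref{concave} applies outside $K$. So $WW'>0$ from $x_-$ (exclusive) to the left endpoint of $K$. By \eqref{rho} and Lemma \ref{lem:form}(a), the plane has a positive direction throughout $K$.

In a tail, $\cB_x$ is negative definite on $\E^s$ for $x\in K$, and $u\in\E^s$. So our plane is indefinite on $K$. It therefore has no conjugate point there and differs from $\E^s$. For $\E^s$ we have $WW'<0$ at the left endpoint of $K$, and hence all the way back to $x_-$. This proves (b).

In a gap with $\mu=1$, Lemma \ref{lem:dip} gives a conjugate point in the interior of $K$. By Lemma \ref{lem:form}(b) it is simple, it is the only one in $K$, and $\cB_x$ is positive definite on the plane at the right endpoint of $K$. There $WW'>0$, and this persists up to $x_+$.

If $\mu=0$, then $V>0$ on the gap. Let $\zeta_-$ be the point given by Lemma \ref{lem:shape}(c), and $\zeta_+>\zeta_-$ its counterpart at the other end, so that $V'(\zeta_-)\le0\le V'(\zeta_+)$. By \eqref{concave} we may assume $W,W'\ge0$ at $\zeta_-$. They do not both vanish, and $J_V(\zeta_-)\ge0$. The identity $J_V'=\frac12u^2W$ holds across the zeros of $u$. So $W$ and $J_V$ are positive on $(\zeta_-,x_+]$. In particular $W'(\zeta_+)>0$, and \eqref{concave} gives $WW'>0$ at $x_+$.
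\end{proof}

\section{Proving the classification and the index formulas}\label{sec:proofs}

\subsection{Gaps and tails with prescribed heights}

\begin{prop}\label{prop:exist}
Let $a=(k,\mu)\in\cA$ and $h,h'\in(0,\sqrt2)$. There is exactly one gap with letter $a$ such that $x_-=0$, $u(0)=h$ and $h_+=h'$. There is exactly one tail with $x_-=0$ and $u(0)=h$. The respective values $f_a(h,h')$ and $f_\infty(h)$ of $u'''(0)$ are smooth functions.
\end{prop}

\begin{proof}
A zero energy solution with a positive peak at $0$ is determined by $(h,r)=(u(0),u'''(0))$. Let $\mathcal G_a$ be the set of data which generate a gap with letter $a$. We show that
\[
\pi:\mathcal G_a\to(0,\sqrt2)^2,\qquad (h,r)\mapsto(h,h_+),
\]
is a covering with one sheet.

\emph{Step 1: $\pi$ is a local diffeomorphism.} Peaks and dips persist under perturbation. Consider a flat zero, say with $u'''>0$, and a nearby zero energy solution. On a fixed small interval, its derivative $u'$ is convex, and positive at the ends. At the minimum of $u'$, \eqref{energy} reads $u'(u'''-\frac b2u')=-F(u)$. So either this point is a flat zero, or $u'<0$ there. In the second case there are two simple critical points. By \eqref{energy}, $u$ does not vanish at or between them, so one is a peak and the other a dip. The letter is therefore unchanged, and $\mathcal G_a$ is open.

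By Lemma \ref{lem:dip}, $D$ has $1+\mu$ conjugate points in $[x_-,x_+)$. By Proposition \ref{prop:upper}, $x_+$ is not another. This means that $\partial h_+/\partial r\ne0$.

\emph{Step 2: $\pi$ is proper.} Take gaps $u_n$ on $[0,\ell_n]$ with letter $a$ whose heights converge in $(0,\sqrt2)^2$. By Lemma \ref{lem:third}, a subsequence of their data converges to the data of a solution $u$. The lengths do not tend to zero, as $u''(0)\ne0$. They are bounded. Otherwise $u$ would be bounded on a half line and $u'$ would change sign infinitely often, whereas $u_n$ has at most $k$ interior critical points. So we may assume $\ell_n\to\ell$, and $\ell$ is a peak of $u$. By the perturbation argument of Step 1, every critical point of $u$ in $(0,\ell)$ is a limit of interior critical points of the $u_n$. Its height is at most $c_*$, hence less than $c_*$ by Lemma \ref{lem:dichotomy}. Thus $u$ is a gap, and its letter is $a$ by Step 1. It follows that the number of preimages under $\pi$ is finite and constant.

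\emph{Step 3: this number is one.} Take $h=h'=\eta<c_*$. Then $|u|\le\eta$. Indeed, suppose $M=\max|u|<c_*$ were attained at an interior peak, with $u>0$. In the direction in which $u'''\le0$ we would have $u''^2\ge2F(M)$ until $u=0$. On that lap, \eqref{lap} would give $5MF(M)\le\int_{-M}^MF\le2MF(M)$, which is absurd.

The function $U=u/\eta$ solves $U''''-bU''+U=\eta^2U^3$. As $\eta\to0$, the argument of Step 2 shows that these gaps subconverge to solutions of the linear equation, joining two peaks of height one, with the same letter. The limit has data $(1,0,-1,r)$ at $0$. Let $\pm\gamma\pm i\nu$ be the roots of $\lambda^4-b\lambda^2+1$, with $\gamma,\nu>0$, so that $\gamma^2+\nu^2=1$. Then
\[
U=g\cos\nu x-\frac{g'}\nu\sin\nu x,\qquad U'=-\frac g\nu\sin\nu x,\qquad g(x)=\cosh\gamma x-\frac r{2\gamma}\sinh\gamma x .
\]
Each multiple of $\pi/\nu$ is a peak, or a flat zero if $g$ vanishes there. A zero of $g$ elsewhere is a dip, and $g$ has at most one zero. So the limit problem reduces to the single equation $g(k\pi/\nu)=(-1)^\mu$. It is affine in $r$ with nonzero slope. By the implicit function theorem there is exactly one gap for small $\eta$.

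\emph{Step 4: tails.} The projection $(h,r)\mapsto h$ of the set of tail data to $(0,\sqrt2)$ is proper, as in Step 2. By \eqref{decay}, tails with data near those of a given tail remain uniformly small after a fixed large time. So the tail data are locally the transverse intersection of a piece of the stable manifold with $\{u'=0\}$. This is a smooth curve with tangent $(v,p_v)$, $v\in\E^s$, and $v(0)\ne0$ by Proposition \ref{prop:upper}. The projection is thus a covering. It is nonempty, as decaying solutions have small peaks.

If $u_1$ and $u_2$ are tails with the same $h\le c_*$, then $e=u_1-u_2$ solves $e''''-be''+qe=0$ with $q=1-u_1^2-u_1u_2-u_2^2\ge0$. The form $\cB_x(e)$ vanishes at $0$ and at infinity. By \eqref{B}, $e\equiv0$. So there is one sheet.
\end{proof}

\subsection{Matching at the humps}\label{sec:match}

We first establish sign conditions. There is $h^*\in(h_*,\sqrt2)$ such that for all $a\in\cA$ and all $h'$,
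\begin{equation}\label{signs}
f_a(h_*,h')>0,\quad f_\infty(h_*)>0,\qquad f_a(h,h')<0,\quad f_\infty(h)<0\quad\text{for }h^*\le h<\sqrt2 .
\end{equation}
The first two inequalities follow from Lemma \ref{lem:escape}(ii) for $-u$. If the others failed for heights tending to $\sqrt2$, Lemma \ref{lem:third} would give a limit solution with data $(\sqrt2,0,0,r)$, $r\ge0$. It increases on a small interval $[0,\delta]$. The approximating solutions would satisfy $u>1$ on $[0,\delta]$ and $u(\delta)>u(0)$. Their first lap would then end at a dip of height greater than one, which is impossible in a gap or tail.

\begin{proof}[Proof of Theorem \ref{thm:class} for $b\ge0$]
The first assertion follows from Section \ref{sec:setup} and Proposition \ref{prop:upper}. The last holds because tails decay.

Fix a word. Index the humps by an interval of integers, and let $a_i$ be the letter between humps $i$ and $i+1$. By Proposition \ref{prop:exist}, a solution with this word is determined, up to sign and translation, by the heights $h_i>h_*$. Reflection preserves the letter of a gap. So the third derivative $r_i$ of $|u|$ at hump $i$ satisfies $r_i=f_{a_i}(h_i,h_{i+1})=-f_{a_{i-1}}(h_i,h_{i-1})$, and
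\begin{equation}\label{matching}
f_{a_{i-1}}(h_i,h_{i-1})+f_{a_i}(h_i,h_{i+1})=0\quad\text{for all }i .
\end{equation}
At a first or last hump, the missing term is $f_\infty(h_i)$. By \eqref{signs}, all heights lie in $(h_*,h^*)$.

Conversely, given a solution of \eqref{matching} in $I=[h_*,h^*]$, we join the gaps and tails with suitable signs. At each junction $u$, $u'$ and $u'''$ agree, and so does $u''$ by \eqref{energy}. The lengths of the gaps are bounded below by \eqref{speed}. We therefore obtain a bounded solution on $\R$ with the given word.

\emph{Existence.} For a finite word, \eqref{signs} and the Poincar\'e--Miranda theorem give a solution of \eqref{matching}. For an infinite word, solve the equations with $|i|\le n$ while keeping the other heights equal to $h_*$, and take a diagonal limit as $n\to\infty$.

\emph{Uniqueness.} Given two solutions, let $\Delta h_i$ and $\Delta r_i$ be the differences of their data, and put $e_i=\Delta h_i\,\Delta r_i$. Integrating \eqref{cone} along the segment in $I^2$ between the two pairs of heights, we obtain
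\begin{equation}\label{monotone}
e_{i+1}-e_i\ge\tfrac13\big(\Delta h_i^2+\Delta h_{i+1}^2\big).
\end{equation}
Proposition \ref{prop:plus}(b) gives $f_\infty'<-\frac13$ on $I$. Hence $e_i\ge\frac13\Delta h_i^2$ at a first hump, and $e_i\le-\frac13\Delta h_i^2$ at a last hump. The $\Delta r_i$ are bounded by Lemma \ref{lem:third}. So in a direction in which the word is infinite, \eqref{monotone} forces $\Delta h_i\to0$ and $e_i\to0$. The nondecreasing sequence $e_i$ thus begins at a nonnegative value and ends at a nonpositive one. It vanishes identically, and so does $\Delta h_i$.
\end{proof}

\subsection{Computing the Morse indices}\label{sec:indices}

\begin{proof}[Proof of Theorem \ref{thm:index} for $b\ge0$]
We follow $\E^u$ from left to right, beginning with $\cL_+$. By the reflections of Propositions \ref{prop:upper} and \ref{prop:plus}(b), $\E^u$ has no conjugate point in the left tail, and $vp_v>0$ at the first hump. By Proposition \ref{prop:plus}, $vp_v>0$ at every hump. There are $1+\mu_i$ conjugate points inside the $i$th gap and one in the right tail, and $\E^u\ne\E^s$. Hence $\ker\cL_+=\E^u\cap\E^s=\spn\{u'\}$, and \eqref{Morse} gives $P=n+m$.

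For $\cL_-$, Proposition \ref{prop:minus} shows in the same way that $WW'>0$ at every hump. There are $\mu_i$ conjugate points in the $i$th gap and none in the tails, and $\E^u\ne\E^s$. So $\ker\cL_-=\spn\{u\}$ and $Q=m$.
\end{proof}

\subsection{Positive quadratic dispersion}\label{sec:positive}

We now perturb from $b=0$. The perturbation has to be uniform over infinitely many letters, so long gaps need a separate argument.

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:index} for small $b<0$]
Let $-1\le b\le0$, and consider only gaps and tails with end heights in $I=[h_*,h^*]$, where $h^*$ is the constant for $b=0$. Lemma \ref{lem:third} remains valid, uniformly in $b$, as do the oscillation of bounded solutions and the local constancy of the letter. In place of \eqref{B} we use $\cB^0_x(v)=v'v''-vv'''$, which equals $\cB_x(v)$ when $b=0$. Where $q\ge\frac23$,
\begin{equation}\label{B0}
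\frac d{dx}\cB^0_x(v)=v''^2-bvv''+qv^2\ge\tfrac16(v''^2+v^2).
\end{equation}
With $v=u$, this replaces \eqref{decay} in the core.

\emph{Step 1: a priori bounds.} Let $b_n\to0$. As in Step 2 of Proposition \ref{prop:exist}, a sequence of gaps or tails, viewed from one end, subconverges to a gap or tail for $b=0$. So the strict inequalities \eqref{signs} for $u'''(x_-)$ at $h=h_*$ and $h=h^*$ hold for all gaps and tails when $|b|$ is small. Taking limits centred at an interior critical point and using Lemma \ref{lem:dichotomy}, we see that these points have heights at most $c_*-\delta$, for some $\delta>0$.

Bounded zero energy solutions on $\R$ satisfy $|u|\le\sqrt2$, so the same limit can be taken at any of their critical points. For small $|b|$, each such point therefore has height less than $c_*$ or is a hump with height in $(h_*,h^*)$. These solutions again consist of gaps and tails of the kind considered.

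\emph{Step 2: the cones persist.} We claim that for small $|b|$, no plane on any gap satisfies
\begin{equation}\label{bad}
\begin{aligned}
v(p_v+\tfrac13v)\big|_{x_-}&\ge0\ge v(p_v-\tfrac13v)\big|_{x_+}&&\text{(for $\cL_+$)},\\
WW'\big|_{x_-}&\ge0\ge WW'\big|_{x_+}&&\text{(for $\cL_-$)},
\end{aligned}
\end{equation}
and that on a tail $\E^s$ does not satisfy the inequality at $x_-$. The statement about tails follows from the case $b=0$ by compactness and the continuous dependence of the stable manifold on $b$.

Suppose \eqref{bad} holds, for one of the two operators, for planes $\Pi_n$ on gaps $u_n$ defined on $[0,\ell_n]$, with $b_n\to0$. Bounded lengths would contradict Proposition \ref{prop:plus} or \ref{prop:minus} in the limit. So $\ell_n\to\infty$, and along a subsequence both ends converge to tails. On the left tail, the limit plane has a positive direction at all large $x$. For $\cL_+$ this follows from Lemmas \ref{lem:hump} and \ref{lem:flank}, and for $\cL_-$ it was shown in the proof of Proposition \ref{prop:minus}. By reflection, the limit plane at the other end has a negative direction far from that end.

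Fix $X$ large. By \eqref{B0} with $v=u_n$, we have $|u_n|\le\frac13$, and so $q\ge\frac23$, on $[X,\ell_n-X]$ for large $n$. Again by \eqref{B0}, there are $v_n^\pm\in\Pi_n$ with $\pm\cB^0_x(v_n^\pm)>0$ on this whole interval.

Let $x_n$ minimise the norm of $(u_n,u_n',u_n'',u_n''')$ over the gap. The minimum tends to zero, and $x_n$ and $\ell_n-x_n$ tend to infinity. Translate $x_n$ to the origin, and rescale $u_n$ and $v_n^\pm$ so that their data there have norm one. In the limit we obtain nonzero solutions $U$ and $v^\pm$ of $v''''+v=0$. Let $\mathbb U$ and $\mathbb S$ be the unstable and stable spaces of this equation, both of which are Lagrangian. The data of $U$ have norm at least one everywhere, so $U=U_u+U_s$ with both components nonzero. Since $U$ has zero energy,
\[
\omega(U_u',U_s)=-\omega(U_u,U_s')=\tfrac12\omega(U',U)=0 .
\]
Also $\pm\cB^0_x(v^\pm)\ge0$ on $\R$, so \eqref{B0} gives $v^+\in\mathbb U$ and $v^-\in\mathbb S$. The limit plane is spanned by $v^+$ and $v^-$, and it contains $w$, which is $U'$ or $U$. Hence $\omega(w_u,w_s)=0$. In either case $w_u$ is $\omega$-orthogonal to both $U_s$ and $U_s'$. These span $\mathbb S$, because the stable eigenvalues are not real. So $w_u=0$, a contradiction.

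\emph{Step 3: conclusion.} Choose $b_0>0$ so that Steps 1 and 2 apply on $[-b_0,0]$. As before, the failure of \eqref{bad} implies $\partial h_+/\partial r\ne0$ and \eqref{cone}. For any pair $(k,\mu)$, the gaps with this letter thus form a finite covering of $[-b_0,0]\times I^2$; properness follows from Step 1. The number of sheets can be read off at $b=0$. It is one if $\mu\le1$, and zero otherwise. Likewise the tails cover $[-b_0,0]\times I$ once.

The argument of Section \ref{sec:match} now proves Theorem \ref{thm:class}, and that of Section \ref{sec:indices} shows that both kernels are simple. By the implicit function theorem, the soliton with a given word depends smoothly on $b$, modulo translation. As the dimensions of the kernels are constant, $P$ and $Q$ keep their values from $b=0$.
\end{proof}

\section{Application: connecting orbits and unstable eigenvalues}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:orbits}]
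(a) Reflection reverses the word, so the first statement follows from uniqueness. Since $\ker\cL_+=\spn\{u'\}$, the stable and unstable manifolds meet transversally in the energy level. Each soliton therefore has a locally unique smooth continuation in $b$, along which its word is constant. By Theorem \ref{thm:class} these local branches fit together over $(-b_0,2)$.

(b) A periodic solution has a periodic word. Conversely, the unique solution of \eqref{matching} for a periodic word is periodic. By \eqref{cone}, the linearised return map, which has determinant one, strictly increases $vp_v$ on every nonzero vector. It therefore has no eigenvalue of modulus one.

If a word is eventually periodic in one direction, \eqref{monotone} shows that its heights approach those of the periodic solution. Its orbit thus tends to that periodic orbit or to its negative. If the word ends, the orbit tends to the origin. Between two prescribed ends we may insert any finite word. Humps joined by the letter $(k,\mu)$ have relative sign $(-1)^{k+\mu}$, so the signs at the two ends can be prescribed as well.
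\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unstable}]
The bound in \cite{CM24} assumes that two integrals are nonzero, so we give a direct argument. Let $\cL_0=\partial_x^4-b\partial_x^2+1$, which is positive definite, and consider the selfadjoint Fredholm operators
\[
H(t,\lambda)=\begin{pmatrix}\cL_0-3tu^2&\lambda\\\lambda&tu^2-\cL_0\end{pmatrix},\qquad 0\le t\le1,\quad \lambda\ge0 .
\]
They are invertible for $t=0$, and for $\lambda\ge\lambda_\infty$ if $\lambda_\infty$ is large. Also $\ker H(1,\lambda)=\ker(N-\lambda)$. By the analytic Fredholm theorem, this kernel is nontrivial for only finitely many $\lambda\in[0,\lambda_\infty]$.

Let $\delta>0$ be small. Along the segment from $(t,\lambda)=(0,0)$ to $(1-\delta,0)$, the spectral flow is $Q-P=-n$. Near $(1,0)$ there are exactly two small eigenvalues, and they have opposite signs at $(1-\delta,0)$. So the spectral flow from $(1-\delta,0)$ to $(1,\delta)$ is $-1$, $0$ or $1$. By homotopy invariance, the spectral flow of $H(1,\cdot)$ over $[\delta,\lambda_\infty]$ has absolute value at least $n-1$. It is at most the sum of the dimensions of the kernels on that segment.
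\end{proof}

\section{Concluding remarks}\label{sec:end}

Our theorems cover $\sigma_2=-1$ for all $\beta>\frac14$, $\sigma_2=0$ for all $\beta>0$, and $\sigma_2=1$ for $\beta>b_0^{-2}$. The constant $b_0$ comes from compactness and is not explicit. Some restriction is to be expected, because the computations of \cite{BGBK21} show branches of solitons meeting in folds at positive quadratic dispersion. It would be interesting to locate the first parameter value at which hyperbolicity is lost.

As in \cite{BGBK21,CM24}, we have considered only real profiles. Corollary \ref{cor:unstable} is a lower bound, and we have not determined whether solitons with dips also have nonreal unstable eigenvalues.

Finally, the reduction \eqref{M} and the identity \eqref{family} hold for any potential $F$. For the quadratic nonlinearity of \cite{BCT96}, however, $2F-uF'$ changes sign, so $V$ is no longer a supersolution where $u<0$. A classification for that equation by the present method would need a substitute for $V$ on the negative arcs.

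\end{document}
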